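\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[a4paper,top=3cm,bottom=3cm,inner=2.5cm,outer=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathsf{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Cat}{\mathrm{Cat}}
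\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\Tor}{\mathrm{Tor}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{The higher algebra of monoidal $n$-categories at a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the K-theory of every $k$-tuply monoidal $n$-category is an infinite loop space at a prime $p$ precisely when $k\geq \frac{n}{p-1}+2$. For $p=2$ this is the Baez--Dolan stable range; at odd primes stabilisation is $p-1$ times as fast. In particular, sylleptic monoidal bicategories give rise to spectra once $2$ is inverted. For the proof, we determine which localised Postnikov sections of the little cubes operads receive a map from the commutative operad, and which $\E_k$-spaces are classifying spaces of $k$-tuply monoidal $n$-categories.
\end{abstract}

\maketitle

\section{Introduction}

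The periodic table of Baez and Dolan \cite{BD} records the degrees of commutativity available to a monoidal higher category. Its entry in row $k$ and column $n$ consists of the \emph{$k$-tuply monoidal $n$-categories}, that is, of the $\E_k$-monoids in the $\infty$-category of weak $n$-categories. Stenzel \cite{Ste} has recently shown that the second column consists exactly of the monoidal, braided, sylleptic and symmetric monoidal bicategories of 2-dimensional algebra. The basic structural fact about the table is the Stabilisation Theorem: column $n$ is constant from row $n+2$ onwards.

One of the oldest reasons to study these structures is that they produce loop spaces. The classifying space $|\cC|$ of a $k$-tuply monoidal $n$-category is an $\E_k$-space, so its group completion
\[\K(\cC):=\Omega B|\cC|,\]
the \emph{K-theory} of $\cC$, is a $k$-fold loop space. In the stable range it is an infinite loop space \cite{Seg,GO}, and all infinite loop spaces arise \cite{Tho}. In the first two rows all single and double loop spaces arise \cite{FSV}. This leaves the entries with $3\leq k\leq n+1$, of which sylleptic monoidal bicategories are the first. One might expect them to model $k$-fold loop spaces in the same way. We show that they do not, and that they are far more commutative than their definition suggests.

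Our main result is the sharp form of the Stabilisation Theorem at an arbitrary set of primes $P$. A subscript $P$ denotes localisation at $P$, so all primes outside $P$ are inverted. We write $\E_k^{n,P}$ for the operad obtained from $\E_k$ by truncating its spaces of operations above degree $n$ and localising their higher homotopy groups at $P$.

\begin{theorem}\label{thm_main}
Let $n\geq 1$ and $k\geq 2$ be integers, and let $P$ be a non-empty set of primes with least element $p$. The following are equivalent.
\begin{enumerate}
\item $k\geq \dfrac{n}{p-1}+2$.
\item There is a map of operads $\E_\infty\rightarrow\E_k^{n,P}$.
\item For every $k$-tuply monoidal $n$-category $\cC$, the space $\K(\cC)_P$ is homotopy equivalent to an infinite loop space.
\end{enumerate}
If these hold, the space of maps in (2) is $(k-2)$-connected, and there is a functor $\mathbf{K}_P$ from $k$-tuply monoidal $n$-categories to connective spectra with a natural equivalence $\Omega^\infty\mathbf{K}_P(\cC)\simeq\K(\cC)_P$ of $(k-2)$-fold loop spaces. If moreover $n\leq 2(k-2)$, this can be arranged to be an equivalence of $(k-1)$-fold loop spaces.
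\end{theorem}

Condition (3) asks for neither naturality nor compatibility with the given multiplication, so the bound is sharp in a strong sense. The first row in which the conditions hold is as follows.
\[
\begin{array}{c|cccccc}
 & n=1 & n=2 & n=3 & n=4 & n=5 & n=6\\ \hline
p=2 & 3&4&5&6&7&8\\
p=3 & 3&3&4&4&5&5\\
p=5 & 3&3&3&3&4&4
\end{array}
\]
Thus the classical bound $k\geq n+2$ is caused by the prime $2$ alone. Together with \cite[Theorem 1.1]{Ste}, the second column gives the following.

\begin{corollary}\label{cor_syll}
After inverting $2$, the K-theory of a sylleptic monoidal bicategory is naturally an infinite loop space, compatibly with the double loop structure that comes from its braiding. There is a sylleptic monoidal bicategory whose K-theory is not an infinite loop space at the prime $2$.
\end{corollary}

Condition (2) is not specific to categories. It shows for instance that the $(p-1)(k-2)$-th Postnikov section of a connective $p$-local $\E_k$-ring spectrum is an $\E_\infty$-ring (Corollary~\ref{cor_algebras}).

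To construct counterexamples outside the range of Theorem~\ref{thm_main}, we determine all classifying spaces that occur in a given entry of the table.

\begin{theorem}\label{thm_real}
Let $n\geq 1$. An $\E_k$-space is equivalent to the classifying space of a $k$-tuply monoidal $n$-category if and only if its $\E_k$-action factors through the Postnikov section $\tau_{\leq n}\E_k$.
\end{theorem}

For $k\leq 2$ the condition is vacuous. For $k\geq 3$ it remains restrictive however large $n$ is.

\begin{theorem}\label{thm_uniform}
Let $3\leq k<\infty$, and let $\cC$ be a $k$-tuply monoidal $n$-category for any finite $n$.
\begin{enumerate}
\item Let $K(h)$ be the Morava K-theory of height $h\geq 1$ at $p$. If $k\geq\frac{h+1}{p-1}+2$, then the $\E_{k-2}$-structure on $L_{K(h)}\Sigma^\infty_+|\cC|$ extends to an $\E_\infty$-ring structure.
\item If the $k$-fold delooping $B^k|\cC|$ is homotopy equivalent to a finite complex, then it is contractible. In particular, $\K(\cC)$ is never equivalent to $\Omega^kS^k$ as a $k$-fold loop space.
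\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm_main} turns on arity $p$. In one direction we build the map in (2) one arity at a time. Below arity $p$ the obstructions can be averaged away, and from arity $p$ on they lie in homotopy groups that the truncation has removed. In the other direction we show that, as soon as $n>(p-1)(k-2)$, the chains of the configuration space of $p$ points in $\R^k$ are an equivariant retract of the chains of its $n$-th Postnikov section. The Postnikov section therefore inherits a consequence of the finite dimensionality of the configuration space. Steenrod operations show that this is incompatible with any infinite loop structure on a suitable free algebra.

\paragraph{Outline}
Section~\ref{sec_operads} proves the equivalence of (1) and (2) in Theorem~\ref{thm_main}. Section~\ref{sec_class} studies classifying spaces and proves Theorem~\ref{thm_real}. Section~\ref{sec_proof} completes the proof of Theorem~\ref{thm_main} and proves Theorem~\ref{thm_uniform}.

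\paragraph{Related Work}
Versions of the Stabilisation Theorem are due to Simpson \cite{Sim}, Lurie \cite[Corollary 5.1.1.7]{HA}, Gepner--Haugseng \cite{GH} and Batanin \cite{Bat}. Schlank--Yanovski \cite{SY} and Liu \cite{Liu} generalise and refine the underlying connectivity estimates. These results are integral.

With rational coefficients, the existence of the map in (2) follows from the formality of the little cubes operads \cite{Kon,LV,FW}. The closest work in positive characteristic is that of Boavida de Brito and Horel \cite{BH}, who prove that the chain operad $C_*(\E_k;\F_p)$ is formal in degrees up to $(k-1)(p-2)$. We need a statement about operads in spaces, and use no formality theorem. Our existence proof adapts the argument by which G\"oppl and Weiss \cite{GW} estimate the connectivity of $\Map(\E_m,\E_k)$. Finite dimensionality in arity $p$ is also used as an obstruction, for untruncated operads, in \cite{BH,HKK}.

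Theorem~\ref{thm_real} extends to all entries of the table the existence statements of Thomason \cite{Tho} and Fiedorowicz--Stelzer--Vogt \cite{FSV}; see \cite{GJO} for symmetric monoidal 2-categories. The idea of taking a Grothendieck construction of a free resolution comes from these works.

\paragraph{Future work}
We do not know whether the bound in Theorem~\ref{thm_uniform}(1) is sharp. It would also be interesting to compute $\mathbf{K}_P$ of the free $k$-tuply monoidal $n$-category on one object, which takes the place of the sphere spectrum.

\paragraph{Possible alternative approaches}
The Grothendieck--Teichm\"uller group acts on the $p$-completion of $\E_k$ \cite{BH}. One could try to obtain a $p$-complete version of (2) from the homotopy fixed points of a cyclic subgroup of order $p-1$. The direct argument below treats all primes in $P$ at once and also gives uniqueness.

\section{The little cubes operads and their localisations}\label{sec_operads}

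Section~\ref{sec_prelim} fixes the localisations we use. Section~\ref{sec_tower} recalls the arity tower of a space of operad maps and estimates its layers. Section~\ref{sec_exist} constructs the map from $\E_\infty$, and Section~\ref{sec_obstr} shows that it cannot exist in a larger range.

\subsection{Preliminaries}\label{sec_prelim}
All limits, colimits and mapping spaces are derived, and $\cS$ is the $\infty$-category of spaces. An \emph{operad} is a one-coloured operad in spaces. We regard it as the dendroidal space which assigns to a tree the product of the spaces of operations at its vertices; see \cite{CM,CHH} for the comparison with \cite{HA}. An operad is \emph{reduced} if its spaces of nullary and unary operations are contractible. The operad $\E_k$ is reduced, and $\E_k(r)$ is equivariantly equivalent to the configuration space $\Conf_r(\R^k)$. This space is aspherical for $k=2$ and simply connected for $k\geq 3$. The colimit $\E_\infty$ has contractible spaces of operations.

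By a \emph{localisation} we mean the reflection $\Lambda$ of $\cS$ onto the spaces which are local for a given set of maps. Local spaces are closed under limits, and hence under $\Map(X,-)$ for every space $X$. It follows that $\Lambda$ preserves finite products. Applying it in each arity thus gives a map of operads $\cO\rightarrow\Lambda\cO$.

\begin{lemma}\label{lemma_loc}
Let $\cO$ be a reduced operad, and let $\cV$ be a symmetric monoidal $\infty$-category whose mapping spaces are $\Lambda$-local. Then $\Alg_{\Lambda\cO}(\cV)\rightarrow\Alg_{\cO}(\cV)$ is an equivalence.
\end{lemma}
\begin{proof}
The fibre of $\Alg_\cO(\cV)^\simeq\rightarrow\cV^\simeq$ over $A$ is the space of maps from $\cO$ to the endomorphism operad of $A$. As a dendroidal space the latter is objectwise local, and $\cO\rightarrow\Lambda\cO$ is an objectwise localisation. So the functor is an equivalence on cores. The same applies to $\Fun(\Delta^1,\cV)$, whose mapping spaces are local as well.
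\end{proof}

\begin{notation}
Let $\Z_P$ be the ring obtained from $\Z$ by inverting the primes outside $P$. Let $L_P$ be the localisation at the self-maps of $S^2$ of degree $\ell$, for all primes $\ell\notin P$. A space is $L_P$-local if and only if all its homotopy groups in degrees $\geq 2$ are $\Z_P$-modules. On simply connected spaces $L_P$ is the classical localisation $X\mapsto X_P$, and every $L_P$-equivalence is a $\Z_P$-homology isomorphism. We set
\[\E_k^{n,P}:=L_P\tau_{\leq n}\E_k.\]
In particular $\E_2^{n,P}=\E_2$. Throughout, $n\geq 1$, and $p$ is the least element of $P$.
\end{notation}

\subsection{Maps of operads, one arity at a time}\label{sec_tower}
Let $\cO$ be a reduced operad and $r\geq 2$. There are natural maps of $\Sigma_r$-spaces
\[\partial_r\cO\longrightarrow\cO(r)\longrightarrow M_r\cO:=\lim_{S\subsetneq\{1,\dots,r\}}\cO(S).\]
The right hand map inserts the nullary operation. The space $\partial_r\cO$ of decomposable operations is a colimit of values of $\cO$ at trees whose vertices have fewer than $r$ inputs. We use the following result of G\"oppl and Weiss \cite[Section 3]{GW}; see also \cite[Section 7]{KK}.

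\begin{theorem}[G\"oppl--Weiss]\label{thm_GW}
For reduced operads $\cO$ and $\cR$, the space $\Map(\cO,\cR)$ is the limit of a tower of spaces $\Map_{\leq r}(\cO,\cR)$, $r\geq 1$, whose first term is contractible. For $r\geq 2$, a point of $\Map_{\leq r-1}(\cO,\cR)$ determines a square of $\Sigma_r$-spaces
\begin{equation}\label{diag_lift}
\begin{gathered}
\xymatrix{
\partial_r\cO\ar[r]\ar[d] & \cR(r)\ar[d]\\
\cO(r)\ar[r]\ar@{-->}[ur] & M_r\cR.}
\end{gathered}
\end{equation}
The fibre of $\Map_{\leq r}(\cO,\cR)$ over this point is $Z^{h\Sigma_r}$, where $Z$ is the space of non-equivariant diagonal fillers. For the Fulton--MacPherson model $\FM_m$ of $\E_m$, the map $\partial_r\FM_m\rightarrow\FM_m(r)$ is an equivalence onto the boundary of this manifold with corners.
\end{theorem}

We estimate the two vertical maps of \eqref{diag_lift} in turn.

\begin{lemma}\label{lemma_dim}
Let $r\geq 2$. Up to equivalence, $\E_m(r)$ is obtained from $\partial_r\E_m$ by attaching cells of dimension at most $m(r-1)-1$, and $\E_\infty(r)$ is obtained from $\partial_r\E_\infty$ by attaching cells of dimension at most $r-2$.
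\end{lemma}
\begin{proof}
The manifold $\FM_m(r)$ has dimension $m(r-1)-1$, which gives the first claim. Consider the poset of rooted trees with $r$ labelled leaves, at least one inner edge, and at least two inputs at each vertex, ordered by contraction of edges. The boundary of $\FM_m(r)$ is the homotopy colimit over this poset of its closed strata $\prod_{v}\FM_m(|v|)$, where $|v|$ is the number of inputs at the vertex $v$. The functor $\partial_r$ commutes with the colimit over $m$, in which each stratum becomes contractible. So $\partial_r\E_\infty$ is the nerve of the poset. This has dimension $r-3$, as a tree has at most $r-2$ inner edges; for $r=2$ it is empty. The contractible space $\E_\infty(r)$ is the cone on it.
\end{proof}

\begin{lemma}\label{lemma_fibre}
Let $k\geq 3$, $r\geq 2$ and $\cR=\E_k^{n,P}$. Then $M_r\cR$ is simply connected. The fibre $T_r$ of $\cR(r)\rightarrow M_r\cR$ is $n$-truncated, $L_P$-local and $(r-1)(k-2)$-connected. In particular, $T_r$ is contractible whenever $(r-1)(k-2)\geq n$.
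\end{lemma}
\begin{proof}
Write $\Lambda=L_P\tau_{\leq n}$ and fix a configuration $(x_1,\dots,x_r)$ as base point. The fibre $T_r$ over this base point is the total fibre of the $r$-cube $S\mapsto\Lambda\Conf_S(\R^k)$. It is a limit of $n$-truncated $L_P$-local spaces, and so has both properties itself.

For $S\subseteq\{1,\dots,r-1\}$ consider the Fadell--Neuwirth fibre sequence \cite{FN}
\begin{equation}\label{equ_FN}
\bigvee_{S}S^{k-1}\simeq\R^k\setminus\{x_s\mid s\in S\}\longrightarrow\Conf_{S\cup\{r\}}(\R^k)\longrightarrow\Conf_S(\R^k).
\end{equation}
It consists of simply connected spaces and has a section. Its long exact sequence thus breaks into short exact sequences, and it remains a fibre sequence after applying $\Lambda$. Hence $T_r$ is the total fibre of the $(r-1)$-cube $S\mapsto\Lambda(\bigvee_SS^{k-1})$, whose maps collapse wedge summands.

By Hilton's theorem \cite{Hil},
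\[\pi_j\Big(\bigvee_SS^{k-1}\Big)\cong\bigoplus_w\pi_j\big(S^{|w|(k-2)+1}\big),\]
where $w$ runs over the basic Whitehead products in the letters $S$ and $|w|$ is the length of $w$. Collapsing a sphere projects away the summands in which its letter occurs. Taking fibres in one direction after the other, we see that for $j\leq n$ the group $\pi_jT_r$ is the localised sum of those summands in which all $r-1$ letters occur. These have $|w|\geq r-1$, which gives the connectivity.

Finally, $M_r\cR\rightarrow\ast$ is a finite composite of base changes of the maps $\cR(s)\rightarrow M_s\cR$ with $2\leq s<r$. By induction on $r$ these have simply connected fibres over every point. So $M_r\cR$ is simply connected, and the choice of base point is immaterial.
\end{proof}

\subsection{The commutative range}\label{sec_exist}

\begin{theorem}\label{thm_exist}
Suppose that $n\leq(p-1)(k-2)$, and let $\cR=\E_k^{n,P}$. Then $\Map(\E_\infty,\cR)$ is $(k-2)$-connected and $\Map(\E_{k-2},\cR)$ is simply connected. If also $n\leq 2(k-2)$, then $\Map(\E_{k-1},\cR)$ is connected.
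\end{theorem}
\begin{proof}
The hypothesis forces $k\geq 3$. Let $\cO$ be one of the three source operads, and consider a lifting problem \eqref{diag_lift}. Its space $Z$ of fillers is the space of sections of a fibration over $\cO(r)$ with fibre $T_r$ which extend a given section over $\partial_r\cO$.

If $r\geq p$ then $(r-1)(k-2)\geq n$. So $T_r$ is contractible by Lemma~\ref{lemma_fibre}, and hence so are $Z$ and $Z^{h\Sigma_r}$. The tower of Theorem~\ref{thm_GW} is therefore eventually constant, and it suffices to show that $Z^{h\Sigma_r}$ has the asserted connectivity for $2\leq r<p$.

For such $r$ the integer $r!$ is invertible in $\Z_P$. Suppose that $Z$ is connected and that all its homotopy groups, including $\pi_1$, are $\Z_P$-modules. Then $H^j(\Sigma_r;\pi_iZ)=0$ for all $j>0$ and $i>0$. Since $Z$ is truncated, obstruction theory for sections of $Z_{h\Sigma_r}\rightarrow B\Sigma_r$ shows that $Z^{h\Sigma_r}$ is non-empty and connected, with homotopy groups $(\pi_iZ)^{\Sigma_r}$. So it is at least as highly connected as $Z$.

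Now $Z$ is $L_P$-local, being a limit of such spaces. If $\cO(r)$ is obtained from $\partial_r\cO$ by attaching cells of dimension at most $d$, then $Z$ is $((r-1)(k-2)-d)$-connected by Lemma~\ref{lemma_fibre}. By Lemma~\ref{lemma_dim} we may take $d$ so that this number is
\[(r-1)(k-3)+1\geq k-2\quad\text{for }\cO=\E_\infty,\qquad\text{and}\qquad 1\quad\text{for }\cO=\E_{k-2}.\]
In both cases $Z$ is simply connected, and the previous paragraph applies.

Lastly, let $\cO=\E_{k-1}$ and $n\leq 2(k-2)$. Then $T_r$ is contractible for all $r\geq 3$. For $r=2$ we have $Z=\Map(S^{k-2},\cR(2))$. As $\cR(2)$ is $(k-2)$-connected, $Z$ is connected, and its fundamental group is the $\Z_P$-module $\pi_{k-1}\cR(2)$. The same argument applies.
\end{proof}

\begin{corollary}\label{cor_algebras}
Suppose that $n\leq(p-1)(k-2)$. Put $m=k-1$ if $n\leq 2(k-2)$, and $m=k-2$ otherwise. Then there is a homotopy commutative square of operads
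\begin{equation}\label{diag_square}
\begin{gathered}
\xymatrix{
\E_m\ar[r]\ar[d] & \E_k\ar[d]\\
\E_\infty\ar[r]^{\varphi} & \E_k^{n,P}}
\end{gathered}
\end{equation}
whose unlabelled maps are the canonical ones, and $\varphi$ is unique up to homotopy. Consequently, if $\cV$ is a symmetric monoidal $\infty$-category with $n$-truncated $L_P$-local mapping spaces, then the forgetful functor $\Alg_{\E_k}(\cV)\rightarrow\Alg_{\E_m}(\cV)$ factors through $\Alg_{\E_\infty}(\cV)$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm_exist} there is exactly one homotopy class of maps $\varphi$, and any two maps $\E_m\rightarrow\E_k^{n,P}$ are homotopic. The consequence follows from two applications of Lemma~\ref{lemma_loc}.
\end{proof}

The statement about ring spectra in the Introduction is the case of connective $n$-truncated $p$-local spectra, equipped with the truncated smash product.

\begin{example}
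Let $k\geq 3$, $n=k-1$, and let $P$ be the set of odd primes. This includes the sylleptic case, and here $\varphi$ can be written down. Let $Y$ be the space of finite $\Z[\frac12]$-linear combinations of points of $S^{k-1}$ whose coefficients sum to $1$. It is a $K(\Z[\frac12],k-1)$ on which $\Sigma_2$ acts by the antipodal map. Let $\cR(S)$ be the space of $\Sigma_2$-equivariant maps to $Y$ from the set of ordered pairs of distinct elements of $S$. These spaces form an operad, in which a pair in a composite takes its label from the vertex at which its two elements separate. Recording the directions between points defines an operad map $\FM_k\rightarrow\cR$ (compare \cite{Sin}). Inspection of $\pi_{k-1}$ identifies $\cR$ with $\E_k^{k-1,P}$. For any $e\in S^{k-1}$ the point $\frac12[e]+\frac12[-e]\in Y$ is fixed by $\Sigma_2$, and $\varphi$ labels every pair by this point.
\end{example}

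\subsection{The obstruction in arity $p$}\label{sec_obstr}
In this section chains and homology have coefficients in $\F_p$.

\begin{lemma}\label{lemma_tor}
Let $k\geq 3$ and $A_r=H_*(\Omega\Conf_r(\R^k))$. Then $\Tor^{A_r}_{s,t}(\F_p,\F_p)=0$ whenever the internal degree $t$ exceeds $(r-1)(k-2)$.
\end{lemma}
\begin{proof}
This is clear for $r=1$. As \eqref{equ_FN} has a section, looping it gives an extension of connected Hopf algebras $B\rightarrow A_r\rightarrow A_{r-1}$. By the Bott--Samelson theorem, $B$ is the tensor algebra on a vector space $V$ concentrated in degree $k-2$. So $\Tor^B_0(\F_p,\F_p)=\F_p$ and $\Tor^B_1(\F_p,\F_p)=V$, and the higher groups vanish. Each of these two groups lies in a single internal degree, so $A_{r-1}$ acts trivially on it. The claim follows by induction from the spectral sequence of the extension \cite[XVI.6]{CE},
\[\Tor^{A_{r-1}}\big(\F_p,\Tor^B(\F_p,\F_p)\big)\Longrightarrow\Tor^{A_r}(\F_p,\F_p).\qedhere\]
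\end{proof}

The top homology of $\Conf_r(\R^k)$ lies in degree $(r-1)(k-1)$. The next proposition says that all of its chains can nevertheless be recovered from a Postnikov section of degree $(r-1)(k-2)+1$.

\begin{proposition}\label{prop_retract}
Let $k\geq 2$ and $n>(r-1)(k-2)$. Put $X=\Conf_r(\R^k)$ and $Y=\tau_{\leq n}X$. Then $C_*(X)\rightarrow C_*(Y)$ has a retraction in $\Fun(B\Sigma_r,\mathcal{D}(\F_p))$ which is compatible with the augmentations to $\F_p$.
\end{proposition}
\begin{proof}
For $k=2$ we have $X\simeq Y$, so let $k\geq 3$ and $t_0=(r-1)(k-2)$. Let $X^\delta$ be the underlying set of $X$, regarded as a discrete $\Sigma_r$-space. Let $X_\bullet$ and $Y_\bullet$ be the \v{C}ech nerves of $X^\delta\rightarrow X$ and $X^\delta\rightarrow Y$. They are simplicial $\Sigma_r$-spaces with colimits $X$ and $Y$. The space $X_s$ is a disjoint union, indexed by $(X^\delta)^{s+1}$, of products of $s$ path spaces, each equivalent to $\Omega X$. The same holds for $Y_s$ with $\Omega Y=\tau_{\leq n-1}\Omega X$. Hence $X_s\rightarrow Y_s$ is an isomorphism on homology in degrees $\leq n-1$, and in particular in degrees $\leq t_0$.

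Truncating chain complexes above degree $t_0$ gives an equivariant square over $\F_p$
\[\xymatrix{
C_*(X)\simeq\colim_{s}C_*(X_s)\ar[r]\ar[d] & \colim_s\tau_{\leq t_0}C_*(X_s)\ar[d]^{\simeq}\\
C_*(Y)\simeq\colim_sC_*(Y_s)\ar[r] & \colim_s\tau_{\leq t_0}C_*(Y_s),}\]
whose right hand map is an equivalence. It suffices to show that the top map is an equivalence as well, and this can be checked non-equivariantly.

Filter both of its terms by skeleta. By the K\"unneth theorem, $H_*(X_\bullet)$ is the bar construction, with trivial coefficients, of the graded $\F_p$-linear category whose objects are the points of $X$ and whose morphisms are the homology of the path spaces. As $X$ is connected, this category is equivalent to the algebra $A_r$. So the spectral sequence of the source is that of Rothenberg and Steenrod \cite{RS}, with
\[E^2_{s,t}=\Tor^{A_r}_{s,t}(\F_p,\F_p).\]
The $E^2$-page of the target is obtained from this by setting the rows $t>t_0$ to zero. Those rows already vanish by Lemma~\ref{lemma_tor}. So the top map is an isomorphism on $E^2$-pages of first quadrant spectral sequences, and hence an equivalence.
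\end{proof}

\begin{corollary}\label{cor_obstr}
Let $k\geq 2$ and $n>(p-1)(k-2)$. Then
\[H^j(B\Sigma_p;\F_p)\longrightarrow H^j\big((\tau_{\leq n}\E_k(p))_{h\Sigma_p};\F_p\big)\]
is zero for all $j>pk$, and there is no map of operads $\E_\infty\rightarrow\E_k^{n,P}$.
\end{corollary}
\begin{proof}
Take $r=p$ in Proposition~\ref{prop_retract} and pass to homotopy orbits. This factors $C_*(Y_{h\Sigma_p})\rightarrow C_*(B\Sigma_p)$ through the chains of $X/\Sigma_p$, which is a manifold of dimension $pk$. This proves the first claim. It remains true with $\E_k^{n,P}(p)$ in place of $Y$, because $p\in P$.

A map of operads from $\E_\infty$ would give a section of $\E_k^{n,P}(p)_{h\Sigma_p}\rightarrow B\Sigma_p$. The induced map on cohomology would then be injective. But $H^j(B\Sigma_p;\F_p)\neq 0$ for arbitrarily large $j$.
\end{proof}

\section{The classifying spaces of monoidal $n$-categories}\label{sec_class}

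Section~\ref{sec_K} records the structure carried by a classifying space. Section~\ref{sec_real} shows that there is no further restriction.

\subsection{Classifying spaces and K-theory}\label{sec_K}
Let $\Cat_n$ be the $\infty$-category of weak $n$-categories, that is, of $(n,n)$-categories in the sense of \cite{GH}. We use the following standard facts.
\begin{itemize}
\item $\Cat_n$ has finite products and $n$-truncated mapping spaces.
\item It contains as a full subcategory the $(n,1)$-categories, which are the $(\infty,1)$-categories with $(n-1)$-truncated mapping spaces.
\item The classifying space functor $|-|\colon\Cat_n\rightarrow\cS$, which inverts all cells, preserves finite products. Indeed, it computes the colimit of an $n$-fold complete Segal space, and this colimit is sifted.
\end{itemize}
By the first fact and Lemma~\ref{lemma_loc}, $\Alg_{\E_k}(\Cat_n^\times)\simeq\Alg_{\tau_{\leq n}\E_k}(\Cat_n^\times)$. By the third we obtain a functor
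\begin{equation}\label{equ_class}
|-|\colon\Alg_{\E_k}(\Cat_n^\times)\longrightarrow\Alg_{\tau_{\leq n}\E_k}(\cS^\times).
\end{equation}
This proves the ``only if'' part of Theorem~\ref{thm_real}. Note that $|\cC|$ itself is usually not truncated.

For $1\leq m<k$ the $m$-fold bar construction $B^m|\cC|$ is a connected loop space. It thus has a classical localisation at $P$, and we define $\K(\cC)_P:=\Omega\big((B|\cC|)_P\big)$. This is equivalent to $\Omega^m\big((B^m|\cC|)_P\big)$ for each such $m$.

\subsection{Realisation of algebras}\label{sec_real}
The case $\cO=\tau_{\leq n}\E_k$ of the following proposition completes the proof of Theorem~\ref{thm_real}.

\begin{proposition}\label{prop_real}
Let $n\geq 1$, and let $\cO$ be a reduced operad with $n$-truncated spaces of operations. Every $\cO$-algebra $A$ in spaces is equivalent to the classifying space of an $\cO$-monoidal $(n,1)$-category.
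\end{proposition}
\begin{proof}
The free $\cO$-algebra on a set $S$ has underlying space $\coprod_r(\cO(r)\times S^r)_{h\Sigma_r}$. This is $n$-truncated, because $n\geq 1$. The free algebras on finite sets are compact projective generators of $\Alg_\cO(\cS^\times)$. So $A$ is the colimit of a diagram $F_0\colon\Delta^{op}\rightarrow\Alg_\cO(\cS^\times)$ of free algebras on sets \cite[Lemma 5.5.8.13, Proposition 5.5.8.22]{HTT}.

Let $J$ be the ordinary category obtained from $\Delta^{op}$ by freely adjoining finite coproducts. Let $F\colon J\rightarrow\Alg_\cO(\cS^\times)$ be the left Kan extension of $F_0$. Its colimit is again $A$. It sends a formal coproduct to the corresponding coproduct of algebras, so its values are free algebras on sets.

Let $\cC\rightarrow J$ be the left fibration classified by the underlying functor $J\rightarrow\cS$. Its base is an ordinary category and its fibres are $n$-truncated. The mapping spaces of $\cC$ are therefore disjoint unions of path spaces in $n$-truncated spaces, and $\cC$ is an $(n,1)$-category.

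We equip $\cC$ with an $\cO$-monoidal structure. Informally, the operation $o\in\cO(r)$ sends objects $(j_i,x_i)$ with $x_i\in F(j_i)$ to $(j,o(x_1,\dots,x_r))$, where $j=\coprod_ij_i$ and the $x_i$ are first mapped to $F(j)$. Formally, let $J^{\sqcup}$ be the cocartesian monoidal structure on $J$, and put $\mathcal{J}^\otimes=J^\sqcup\times_{\mathrm{Fin}_*}\cO^\otimes$. As $\cO$ is unital, restriction along the diagonal $J\times\cO^\otimes\rightarrow\mathcal{J}^\otimes$ is an equivalence from $\mathcal{J}$-algebras to functors from $J$ to $\cO$-algebras \cite[Theorem 2.4.3.18]{HA}. (In spaces, this expresses that Day convolution for $\sqcup$ is the pointwise product.) So $F$ extends to a functor
\[G\colon\mathcal{J}^\otimes\rightarrow\cS,\qquad G(j_1,\dots,j_r)\simeq F(j_1)\times\dots\times F(j_r).\]
Let $\cC^\otimes\rightarrow\mathcal{J}^\otimes$ be the left fibration classified by $G$. Since $J$ has finite coproducts, $\mathcal{J}^\otimes\rightarrow\cO^\otimes$ is a cocartesian fibration. Hence so is $\cC^\otimes\rightarrow\cO^\otimes$, and the inert maps identify its fibre over $\langle r\rangle$ with $\cC^r$. This is the required $\cO$-monoidal structure.

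As a functor on $\cO^\otimes$, the $\cO$-monoid $|\cC|$ is the left Kan extension of $G$ along $\mathcal{J}^\otimes\rightarrow\cO^\otimes$. The diagonal induces a natural transformation to it from the pointwise colimit of $F\colon J\rightarrow\Fun(\cO^\otimes,\cS)$. At $\langle r\rangle$ this is the map
\[\colim_{j\in J}F(j)^r\longrightarrow\colim_{(j_1,\dots,j_r)\in J^r}F(j_1)\times\dots\times F(j_r).\]
The category $J$ is sifted, because it has finite coproducts. So this map is an equivalence, and the pointwise colimit is the colimit in $\cO$-algebras. Thus $|\cC|\simeq A$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec_proof}

Condition (1) of Theorem~\ref{thm_main} says that $n\leq(p-1)(k-2)$. Its equivalence with (2), and the connectivity of the space of maps, are Theorem~\ref{thm_exist} and Corollary~\ref{cor_obstr}. Section~\ref{sec_stable} constructs $\mathbf{K}_P$, which shows that (1) implies (3). Section~\ref{sec_sharp} proves the converse. Section~\ref{sec_uniform} proves Theorem~\ref{thm_uniform}.

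\subsection{The spectrum of a $k$-tuply monoidal $n$-category}\label{sec_stable}
Suppose that $n\leq(p-1)(k-2)$, and fix a square \eqref{diag_square}. The functor $L_P$ preserves finite products. By \eqref{equ_class} and Lemma~\ref{lemma_loc}, applied to the $\infty$-category of $L_P$-local spaces, $L_P|\cC|$ is naturally an $\E_k^{n,P}$-algebra. Restriction along $\varphi$ makes it an $\E_\infty$-space. We define $\mathbf{K}_P(\cC)$ to be the $P$-localisation of the associated connective spectrum.

By \eqref{diag_square}, the underlying $\E_m$-structure of this $\E_\infty$-space is the original one, where $m\geq 1$ is as in Corollary~\ref{cor_algebras}. Hence
\[\Omega^\infty\Sigma^m\mathbf{K}_P(\cC)\simeq\big(B^mL_P|\cC|\big)_P.\]
The map $B^m|\cC|\rightarrow B^mL_P|\cC|$ is a colimit of finite powers of $|\cC|\rightarrow L_P|\cC|$. It is therefore a $\Z_P$-homology isomorphism. Its source and target are connected loop spaces, so it becomes an equivalence after localisation at $P$. Looping $m$ times gives a natural equivalence of $m$-fold loop spaces
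\[\Omega^\infty\mathbf{K}_P(\cC)\simeq\K(\cC)_P.\]

\subsection{Sharpness}\label{sec_sharp}
Write $\mathrm{Q}=\Omega^\infty\Sigma^\infty$. For a reduced operad $\cO$ and a pointed space $X$, let $F_\cO(X)$ be the free $\cO$-algebra on $X$ with the base point as unit. We use the Snaith splitting \cite{Sna} in the form
\begin{equation}\label{equ_snaith}
\Sigma^\infty_+F_\cO(X)\simeq\bigoplus_{r\geq 0}\big(\Sigma^\infty_+\cO(r)\otimes(\Sigma^\infty X)^{\otimes r}\big)_{h\Sigma_r},
\end{equation}
which is natural in $\cO$. To see this, note that $\Sigma^\infty_+$ is a symmetric monoidal left adjoint, and so commutes with free algebras. Moreover, $\Sigma^\infty_+X\simeq\mathbb{S}\oplus\Sigma^\infty X$ is the free $\E_0$-algebra on $\Sigma^\infty X$. So both sides of \eqref{equ_snaith} are the free $\cO$-algebra in spectra on $\Sigma^\infty X$.

\begin{proposition}\label{prop_sharp}
Let $k\geq 2$ and $n>(p-1)(k-2)$. Let $a>pk$ be even, and let $F$ be the free $\tau_{\leq n}\E_k$-algebra on the pointed space $S^a$. Then $F$ is simply connected, and $F_{(p)}$ is not homotopy equivalent to an infinite loop space.
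\end{proposition}
\begin{proof}
Put $\cO=\tau_{\leq n}\E_k$. By \eqref{equ_snaith} the reduced homology of $F$ vanishes below degree $a$. As $F$ is an H-space, it is simply connected. The map $\cO\rightarrow\E_\infty$ induces a map
\[\pi\colon F\rightarrow F_{\E_\infty}(S^a)\simeq\mathrm{Q}S^a\]
under $S^a$ which respects the splittings \eqref{equ_snaith}. The $r$-th summand for $\mathrm{Q}S^a$ is the Thom spectrum over $B\Sigma_r$ of $a/2$ copies of the complex permutation representation. The $r$-th summand for $F$ is the Thom spectrum of the pullback of this bundle to $\cO(r)_{h\Sigma_r}$.

Let $U\in H^{pa}(\mathrm{Q}S^a;\Z_{(p)})$ be the Thom class of the $p$-th summand. The summands with $r<p$ have $\Z_{(p)}$-cohomology only in degree $ra$, and those with $r>p$ have none below degree $ra$. So $H^{pa}(\mathrm{Q}S^a;\Z_{(p)})$ is free of rank one on $U$. Let $u$ be the reduction of $U$ modulo $p$, and put $s=(p-1)a/2$. We claim that
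\begin{equation}\label{equ_steenrod}
\mathcal{P}^su\neq 0\qquad\text{and}\qquad\pi^*\mathcal{P}^su=0,
\end{equation}
where $\mathcal{P}^s$ is the Steenrod power, to be read as $\mathrm{Sq}^{2s}$ for $p=2$.

By the Thom isomorphism, $\mathcal{P}^su=q\cdot u$ for some $q\in H^{2s(p-1)}(B\Sigma_p;\F_p)$. Over the cyclic group $C_p$ the bundle is a sum of line bundles. Their Chern classes are the multiples $jy$, $j\in\F_p$, of a generator $y\in H^2(BC_p;\F_p)$, each taken $a/2$ times. The total Steenrod power thus multiplies the Thom class by
\[\prod_{j\in\F_p}\big(1+(jy)^{p-1}\big)^{a/2}=(1+y^{p-1})^{s}.\]
So $q$ restricts to $y^{s(p-1)}\neq 0$. On the other hand, $q$ has degree $(p-1)^2a>pk$. By Corollary~\ref{cor_obstr} it vanishes on $\cO(p)_{h\Sigma_p}$. This proves \eqref{equ_steenrod}.

Now suppose that $F_{(p)}$ has some infinite loop structure. Then $S^a\rightarrow F_{(p)}$ extends to a map $f\colon\mathrm{Q}S^a\rightarrow F_{(p)}$. The composite $g=\pi_{(p)}f\colon\mathrm{Q}S^a\rightarrow(\mathrm{Q}S^a)_{(p)}$ restricts to the canonical map on $S^a$. So $g^*$ fixes a generator $\iota\in H^a(\mathrm{Q}S^a;\Z_{(p)})$, and hence fixes $\iota^p$. Rationally $\mathrm{Q}S^a$ is a $K(\mathbb{Q},a)$ with $a$ even, so $\iota^p$ is a non-zero multiple of $U$. It follows that $g^*U=U$. Therefore
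\[\mathcal{P}^su=g^*\mathcal{P}^su=f^*\pi^*\mathcal{P}^su=0,\]
in contradiction to \eqref{equ_steenrod}.
\end{proof}

Suppose that Condition (1) of Theorem~\ref{thm_main} fails. By Proposition~\ref{prop_real}, the algebra $F$ of Proposition~\ref{prop_sharp} is the classifying space of a $k$-tuply monoidal $n$-category $\cC$. As $F$ is connected, $\K(\cC)\simeq F$. If $\K(\cC)_P$ were an infinite loop space, then so would be its further localisation $F_{(p)}$. Hence Condition (3) fails.

This proves Theorem~\ref{thm_main}. Corollary~\ref{cor_syll} is the case $k=3$ and $n=2$, first for the set of odd primes and then for $P=\{2\}$.

\subsection{Bounds independent of the dimension}\label{sec_uniform}

\begin{proof}[Proof of Theorem~\ref{thm_uniform}(1)]
An $n$-category is also an $(n+1)$-category, so we may assume that $n\geq h+1$. By \eqref{equ_class}, $L_{K(h)}\Sigma^\infty_+|\cC|$ is a $\tau_{\leq n}\E_k$-algebra in $K(h)$-local spectra. The mapping spaces between such spectra are local for Bousfield's localisation $\Lambda$ at the $K(h)$-homology isomorphisms \cite{Bou}.

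The fibre of $\tau_{\leq n}\E_k(r)\rightarrow\tau_{\leq h+1}\E_k(r)$ has a finite Postnikov tower with layers $K(\pi,j)$, where $\pi$ is finitely generated and $j\geq h+2$. These layers are $K(h)$-acyclic by Ravenel--Wilson \cite{RW}. Localisation at $p$ is a $K(h)$-homology isomorphism as well. Hence $\tau_{\leq n}\E_k\rightarrow\E_k^{h+1,\{p\}}$ becomes an equivalence under $\Lambda$. By Lemma~\ref{lemma_loc}, the two operads have the same algebras in $K(h)$-local spectra. Since $h+1\leq(p-1)(k-2)$, the claim follows from the square \eqref{diag_square} for $\E_k^{h+1,\{p\}}$.
\end{proof}

For the second part we use a consequence of Miller's solution \cite{Mil} of the Sullivan conjecture, which is due to McGibbon \cite{McG}: if $W$ is a simply connected infinite loop space and $X$ is a simply connected finite complex, then $\Map_*(W,X^\wedge_p)$ is contractible for every prime $p$.

\begin{proof}[Proof of Theorem~\ref{thm_uniform}(2)]
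Let $X$ be a simply connected finite complex and $p$ any prime. We show that $\Map_*(B^k|\cC|,X^\wedge_p)$ is contractible.

Put $\cO=\tau_{\leq n}\E_k$, and let $\Lambda$ be the localisation at the maps $\cO(r)\rightarrow\ast$. Then $\Lambda\cO\simeq\E_\infty$. By \eqref{equ_class} and Lemma~\ref{lemma_loc}, the $\E_k$-structure on $\Lambda|\cC|$ extends to an $\E_\infty$-structure. So $B^k\Lambda|\cC|$ is a simply connected infinite loop space.

As $k\geq 3$, each $\cO(r)$ has a finite Postnikov tower with layers $K(\pi,j)$, $j\geq 2$. McGibbon's theorem applies to each layer. Induction along the tower shows that $X^\wedge_p\rightarrow\Map(\cO(r),X^\wedge_p)$ is an equivalence. Thus $X^\wedge_p$ is $\Lambda$-local, and hence so is $\Omega^kX^\wedge_p$. We obtain
\begin{align*}
\Map_*(B^k|\cC|,X^\wedge_p)&\simeq\Map_{\E_k}(|\cC|,\Omega^kX^\wedge_p)\simeq\Map_{\E_k}(\Lambda|\cC|,\Omega^kX^\wedge_p)\\
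&\simeq\Map_*(B^k\Lambda|\cC|,X^\wedge_p)\simeq\ast,
\end{align*}
where the last step is McGibbon's theorem again.

If $B^k|\cC|$ is itself equivalent to a finite complex $X$, then $X$ is simply connected and the completion map $X\rightarrow X^\wedge_p$ is null for every $p$. This map is an isomorphism on $\F_p$-homology, so $\widetilde{H}_*(X;\F_p)=0$ for every $p$. Hence $X$ is contractible. Finally, an equivalence $\K(\cC)\simeq\Omega^kS^k$ of $k$-fold loop spaces would give $B^k|\cC|\simeq S^k$.
\end{proof}

\section*{Conclusive remarks}

The Stabilisation Theorem only uses the connectivity of the configuration spaces, which is detected by two points. At the prime $p$, the failure of commutativity on fewer than $p$ points can be averaged away. The first interaction that involves $p$ points is a Whitehead product of $p-1$ classes of degree $k-1$, and it lies in degree $(p-1)(k-2)+1$. Theorem~\ref{thm_main} says that this is exactly the categorical dimension in which $k$-tuply monoidal structures begin to obstruct $p$-local infinite deloopings. The reason that the first two rows model all loop spaces of their kind is that their configuration spaces are aspherical. By Theorem~\ref{thm_uniform}, no later row does so in any finite dimension.

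\end{document}
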